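\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Pf}{\P(\mathrm{failure})}

\begin{document}
\title{Random Sampling of Sparse Trigonometric Polynomials:\\
A Proof without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rauhut proved that $\ell^1$-minimization recovers a fixed trigonometric
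polynomial with $M$ non-zero coefficients out of $D$, with high probability,
from $O(M\log D)$ random samples. We give a short proof of his theorem,
including its explicit probability bound. The vectors that could prevent
recovery, suitably normalized, lie in a convex set. We reveal the samples one
at a time and show that each of them raises the minimum of an entropy over
the surviving part of this set, until nothing survives. For $N$ samples the
argument bounds the probability of failure by $4D\exp(-N/(6.7M))$.
\end{abstract}

\section{Introduction}

Cand\`es, Romberg and Tao \cite{CRT} discovered that a sparse vector can be
found from a few random Fourier coefficients by minimizing the $\ell^1$-norm.
Rauhut \cite{Rauhut} proved the corresponding theorem for trigonometric
polynomials sampled at uniformly distributed points. It gives an explicit
bound for the probability of failure. As a consequence,
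$N\geq CM\log(D/\epsilon)$ samples recover a given polynomial with $M$ out of
$D$ possible frequencies with probability at least $1-\epsilon$.

Both papers construct a dual certificate, expand it into a Neumann series, and
estimate high moments of the terms by counting set partitions. The simplest
later proof of the sample bound that we know is due to Cand\`es and Plan
\cite{CP}, see also \cite[Chapter~12]{FR}. It builds an approximate
certificate by the golfing scheme of Gross \cite{Gross}. This takes an inexact
duality lemma, four estimates derived from the scalar, vector and matrix
Bernstein inequalities, and a division of the samples into batches, some of
which have to be discarded.

In this paper we work directly with the polynomials that could prevent
recovery. After normalization they lie in a convex set. Among the members of
this set that vanish at the first $j$ sampling points, let $h$ be the one of
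least entropy. By strong convexity, any member that also vanishes at the next
point $x$ has an entropy larger by a multiple of $|h(x)|^2$. Since $h$ does
not depend on $x$, Parseval's identity tells us the average gain. The entropy
is bounded on the set, so after enough samples no member is left.

The proof needs no certificate, no batches and no moment higher than the
fourth. Beyond calculus and elementary probability we quote only the
Golden--Thompson trace inequality, and even this can be omitted if the value
of $C$ is of no concern. The resulting estimate is strong enough to imply
Rauhut's explicit bound for every admissible choice of its parameters.

Several of the ideas come from earlier work. Minimizing an entropy under a
growing list of linear constraints, and bounding the number of rounds by the
gain per round, is the method of totally corrective boosting of Warmuth, Liao
and R\"atsch \cite{WLR}. Kivinen and Warmuth \cite{KW} charge squared
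prediction errors to a relative entropy, and smoothed entropies for signed
vectors are familiar in online learning, see e.g.\ \cite{GHS}. The closest
work on Fourier sampling is by Burstein, Iosevich and Krause \cite{BIK}. They
also use an entropy budget of order $\log(2eD/M)$. Combining it with a
multiscale encoding and a counting argument, they obtain the restricted
isometry property of the discrete Fourier transform from
$O(M\log(2eD/M)\log(2M))$ samples. That result covers all sparse vectors at
once, but because of the second logarithm it does not give the theorem
considered here. For Gaussian measurements, Rudelson and Vershynin \cite{RV}
prove recovery by showing that the kernel misses a cone, using Gordon's
theorem. Lemma~\ref{lem_key} below plays that role for Fourier samples. To our
knowledge this lemma and the proof based on it are new.

Section~\ref{sec_results} fixes the notation and states the results.
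Section~\ref{sec_proof} contains the proofs and some closing remarks.

\section{Description of the Main Results}\label{sec_results}

\subsection{The Setting}

Let $\Gamma\subset\Z^d$ be a set of $D$ frequencies. In \cite{Rauhut} it is
$[-q,q]^d\cap\Z^d$, so that $D=(2q+1)^d$. We identify a vector
$h\in\C^\Gamma$ with the polynomial
\[
h(x)=\sum_{k\in\Gamma}h_ke^{ik\cdot x},\qquad x\in[0,2\pi]^d .
\]
The norms $\|h\|_1$ and $\|h\|_2$ and the support $\supp h$ always refer to
the coefficients. For $T\subset\Gamma$ we put $T^c=\Gamma\setminus T$, and
$h_T$ is obtained from $h$ by replacing the coefficients outside $T$ with
zero. If $x$ is uniformly distributed on $[0,2\pi]^d$, then
\begin{equation}\label{basic}
|h(x)|\leq\|h\|_1\qquad\text{and}\qquad \E|h(x)|^2=\|h\|_2^2 .
\end{equation}

Throughout, $f\in\C^\Gamma$ is a fixed polynomial with at most $M\in\N$
non-zero coefficients. The points $x_1,\dots,x_N$ are independent and
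uniformly distributed on $[0,2\pi]^d$, and $X=\{x_1,\dots,x_N\}$. Basis
Pursuit is the problem
\begin{equation}\label{BP}
\min_{g\in\C^\Gamma}\|g\|_1\quad\text{subject to}\quad
g(x_j)=f(x_j),\quad j=1,\dots,N .
\end{equation}
By \emph{failure} we mean that $f$ is not its unique solution. We abbreviate
\begin{equation}\label{def_L}
\theta:=\frac NM,\qquad L:=\log\frac DM-1+\frac MD .
\end{equation}
Logarithms are natural. The inequality $\log s\leq s-1$ shows that $L\geq0$,
and $L\leq\log(D/M)$ if $M\leq D$.

\subsection{Set Partitions}

Partitions are needed only to state the original bound. Let $S_2(n,k)$ count
the partitions of an $n$-element set into $k$ blocks, none of which is a
singleton, and put
\[
G_n(\theta):=\theta^{-n}\sum_{k=1}^{\lfloor n/2\rfloor}S_2(n,k)\,\theta^k .
\]
Equivalently, $\theta^nG_n(\theta)$ is the coefficient of $z^n/n!$ in
$\exp(\theta(e^z-z-1))$. We will use only the contribution of the partitions
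into pairs,
\begin{equation}\label{pairs}
G_{2K}(\theta)\geq(2K-1)!!\;\theta^{-K},\qquad
(2K-1)!!=\frac{(2K)!}{2^KK!}.
\end{equation}

\subsection{The Main Theorems}

Our goal is the following result.

\begin{theorem}[{Rauhut \cite[Theorem 2.1]{Rauhut}}]\label{thm_R}
Let $n,K_1,\dots,K_n\in\N$, $\beta>0$ and $0<\kappa<1$ satisfy
\begin{equation}\label{cond}
a:=\sum_{m=1}^n\beta^{n/K_m}<1\qquad\text{and}\qquad
\frac{\kappa}{1-\kappa}\leq\frac{1-a}{1+a}\,M^{-3/2}.
\end{equation}
Then
\begin{equation}\label{bound_R}
\Pf\leq D\beta^{-2n}\sum_{m=1}^nG_{2mK_m}(\theta)
+M\kappa^{-2}G_{2n}(\theta).
\end{equation}
\end{theorem}

In \cite{Rauhut} the restriction $\kappa<1$ is understood as part of
\eqref{cond}. We derive the theorem from an estimate with a single parameter.

\begin{theorem}\label{thm_exp}
If $M\leq D$, then for every $\alpha\geq2$
\begin{equation}\label{bound_exp}
\Pf\leq M\bigl(3e^{2L/\alpha}+1\bigr)
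\exp\Bigl(-\frac{\theta}{\alpha+4.7}\Bigr).
\end{equation}
In particular, $\alpha=2$ gives
\begin{equation}\label{bound_two}
\Pf\leq\Bigl(3e^{M/D-1}+\frac MD\Bigr)De^{-\theta/6.7}
\leq4De^{-\theta/6.7}.
\end{equation}
\end{theorem}

Solving for $N$ yields \cite[Corollary 2.2]{Rauhut} with an explicit constant.

\begin{corollary}\label{cor}
Let $0<\epsilon<1$. If $N\geq6.7\,M\log(4D/\epsilon)$, then
$\Pf\leq\epsilon$. For $D\geq3$ it is therefore enough that
$N\geq16\,M(\log D+\log\epsilon^{-1})$.
\end{corollary}

\begin{remark}
Rauhut also treats a random support $T$ \cite[Theorem 2.3]{Rauhut}, with a
bound expressed through the ranks of matrices attached to pairs of partitions.
We do not reprove that separate bound. When $f$ is random and independent of
the samples, conditioning in \eqref{bound_two} gives
$\Pf\leq\P(|T|>M)+4De^{-N/(6.7M)}$ for each $M\leq D$. For recent results on
random supports in the discrete setting see \cite{CZJDL}.
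\end{remark}

\section{Proof of the Main Results}\label{sec_proof}

Everything rests on the following lemma, which says that the polynomials
vanishing on $X$ avoid certain convex sets.

\begin{lemma}\label{lem_key}
Let $T\subset\Gamma$ with $|T|\leq M$, and let $\alpha,R>0$. Let
$\cC\subset\C^\Gamma$ be a fixed compact convex set whose elements satisfy
\begin{equation}\label{cond_C}
\|h_{T^c}\|_1\leq1\leq M\|h_T\|_2^2\qquad\text{and}\qquad
M\|h\|_2^2\leq R .
\end{equation}
Then
\[
\P(\text{some $h\in\cC$ vanishes on $X$})
\leq R\exp\Bigl(\frac{2L}{\alpha}-\frac{\theta}{\alpha+4.7}\Bigr).
\]
\end{lemma}

We prove it in the next two subsections.

\subsection{Analysis of the potential}

Our potential is quadratic on $T$ and a smoothed entropy on $T^c$:
\[
\Phi(h):=M\|h_T\|_2^2+\sum_{k\in T^c}\varphi(|h_k|)-\frac{2L}{\alpha},
\qquad
\varphi(t):=\frac2\alpha\int_0^t\log(1+\alpha Ds)\,ds .
\]
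Its minimum will grow additively until it reaches $1$ and geometrically
afterwards. To treat both stages together we put
\[
V(h):=U(\Phi(h)),\qquad
U(s):=\begin{cases}e^{s-1},&s\leq1,\\ s,&s\geq1.\end{cases}
\]
The function $U$ is positive, strictly increasing and convex, and
$U'(s)=U(s)/\max\{1,s\}$.

\begin{lemma}\label{lem_pot}
\begin{itemize}
\item[(a)] On $\cC$ we have $e^{-2L/\alpha}\leq V\leq R$.
\item[(b)] Let $h$ minimize $V$ on a convex subset of $\cC$. If $h'$ belongs
to this subset and $h'(x)=0$, then
\[
V(h')\geq V(h)\Bigl(1+\frac{y(x)}{(\alpha+2)M}\Bigr),
\qquad\text{where}\quad y(x):=\frac{|h(x)|^2}{\|h\|_2^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have
\[
\log(1+\alpha Ds)=\log\frac DM+\log\Bigl(\frac MD+\alpha Ms\Bigr)
\leq L+\alpha Ms,
\]
and so $0\leq\varphi(t)\leq2Lt/\alpha+Mt^2$. By \eqref{cond_C}, every
$h\in\cC$ therefore satisfies
\begin{equation}\label{range}
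\Phi(h)\geq1-\frac{2L}{\alpha}\qquad\text{and}\qquad
\max\{1,\Phi(h)\}\leq M\|h\|_2^2\leq R .
\end{equation}
Applying $U$ gives the claim.

(b) The Hessian of $z\mapsto\varphi(|z|)$ on $\C=\mathbb R^2$ has the
eigenvalues
\[
\varphi''(|z|)=\frac{2}{1/D+\alpha|z|}\qquad\text{and}\qquad
\frac{\varphi'(|z|)}{|z|}.
\]
The second is at least the first, because $\varphi'(0)=0$ and $\varphi''$
decreases. Both tend to $2D$ as $z\to0$, so $\Phi$ is twice continuously
differentiable.

Let $v=h'-h$. Since $h$ minimizes $\Phi$ on the segment $[h,h']$, the
derivative of $\Phi$ at $h$ in the direction $v$ is non-negative. By Taylor's
formula there is a point $\xi\in[h,h']\subset\cC$ such that
\[
\Phi(h')-\Phi(h)\geq\sum_{k\in\Gamma}\frac{|v_k|^2}{w_k},\qquad
w_k:=\begin{cases}1/M,&k\in T,\\ 1/D+\alpha|\xi_k|,&k\in T^c.\end{cases}
\]
Here $\sum_kw_k\leq\alpha+2$, and $\|v\|_1\geq|v(x)|=|h(x)|$. The
Cauchy--Schwarz inequality now gives
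\[
\Phi(h')-\Phi(h)\geq\frac{\|v\|_1^2}{\alpha+2}
\geq\frac{|h(x)|^2}{\alpha+2}.
\]
As $U$ lies above its tangent at $\Phi(h)$, it follows that
\[
V(h')\geq V(h)\Bigl(1+\frac{|h(x)|^2}{(\alpha+2)\max\{1,\Phi(h)\}}\Bigr),
\]
and \eqref{range} finishes the proof.
\end{proof}

\subsection{Analysis of a single sample}

Next we average the gain over the sampling point.

\begin{lemma}\label{lem_avg}
Fix $h\in\cC$, let $x$ be uniformly distributed, and put
$y=|h(x)|^2/\|h\|_2^2$. Then
\[
\E\Bigl[\Bigl(1+\frac{y}{(\alpha+2)M}\Bigr)^{-1}\Bigr]
\leq1-\frac{1}{(\alpha+4.7)M}.
\]
\end{lemma}

\begin{proof}
By \eqref{basic} we have $\E y=1$. We claim that $\E y^2\leq2.7M$. The random
variables $g=h_T(x)$ and $b=h_{T^c}(x)$ are both bounded in modulus by
$\sqrt M\|h_T\|_2$, by \eqref{basic} and \eqref{cond_C}. From
$h(x)^2=g(g+2b)+b^2$ we get
\[
|h(x)|^4\leq M\|h_T\|_2^2\bigl(|g+2b|+|b|\bigr)^2
\leq M\|h_T\|_2^2\Bigl(\frac32|g+2b|^2+3|b|^2\Bigr).
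\]
By \eqref{basic} the last bracket has expectation
$\frac32\|h_T\|_2^2+9\|h_{T^c}\|_2^2$. With $p=\|h_T\|_2^2/\|h\|_2^2$ this
gives $\E y^2\leq Mp(9-7.5p)\leq2.7M$, as claimed.

Now let $c=(\alpha+2)M$. By the Cauchy--Schwarz inequality,
\[
1=(\E y)^2\leq\E\Bigl[\frac{y}{c+y}\Bigr]\,\E\bigl[y(c+y)\bigr]
\leq(\alpha+4.7)M\;\E\Bigl[\frac{y}{c+y}\Bigr].
\]
Since $(1+y/c)^{-1}=1-y/(c+y)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_key}]
For $j=0,\dots,N$ let
\[
\cC_j:=\{h\in\cC:\ h(x_1)=\dots=h(x_j)=0\},\qquad
Z_j:=\max_{h\in\cC_j}\frac1{V(h)},
\]
with $Z_j=0$ if $\cC_j$ is empty. The sets $\cC_j$ are compact, convex and
decreasing. By compactness $Z_j$ is an upper semicontinuous, hence measurable,
function of $x_1,\dots,x_j$.

Fix $x_1,\dots,x_j$. If $\cC_j$ is not empty, choose a minimizer $h$ of $V$ on
it. Every element of $\cC_{j+1}$ lies in $\cC_j$ and vanishes at $x_{j+1}$, so
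Lemma~\ref{lem_pot}(b) shows that
\[
Z_{j+1}\leq Z_j\Bigl(1+\frac{y(x_{j+1})}{(\alpha+2)M}\Bigr)^{-1}.
\]
Integrating over $x_{j+1}$ with Lemma~\ref{lem_avg} gives
\[
\E[Z_{j+1}\mid x_1,\dots,x_j]\leq\Bigl(1-\frac1{(\alpha+4.7)M}\Bigr)Z_j,
\]
which also holds when $\cC_j$ is empty. Hence
$\E Z_N\leq Z_0\,e^{-\theta/(\alpha+4.7)}$. By Lemma~\ref{lem_pot}(a) we have
$Z_0\leq e^{2L/\alpha}$, and $Z_N\geq1/R$ unless $\cC_N$ is empty. Markov's
inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_exp}}

To obtain a bounded set $\cC$ we need to know that a polynomial supported on
$T$ cannot be small at all the sampling points. This is a special case of the
matrix Chernoff bound \cite{AW,Tropp}. We include the argument of Ahlswede and
Winter. It uses the Golden--Thompson inequality \cite{Golden,Thompson}, which
states that $\Tr e^{A+B}\leq\Tr(e^Ae^B)$ for Hermitian matrices $A$ and $B$.

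\begin{lemma}\label{lem_T}
Let $1\leq|T|\leq M$. With probability at least $1-Me^{-\theta/6.7}$,
\begin{equation}\label{good}
\|g\|_2^2\leq2\max_j|g(x_j)|^2\quad\text{for all $g$ supported on $T$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $A_j$ be the Hermitian matrix on $\C^T$ with quadratic form
$|g(x_j)|^2/M$. By \eqref{basic} we have $0\preceq A_j\preceq I$ and
$\E A_j=I/M$. Since $2^{-s}\leq1-s/2$ on $[0,1]$, it follows that
$\E\,2^{-A_j}\preceq(1-\frac1{2M})I$. We split off one summand at a time by
the Golden--Thompson inequality and use independence to get
\[
\E\Tr2^{-(A_1+\dots+A_N)}\leq M\Bigl(1-\frac1{2M}\Bigr)^N
\leq Me^{-\theta/2}.
\]
If \eqref{good} fails, then $A_1+\dots+A_N$ has an eigenvalue below
$\theta/2$, so the trace exceeds $2^{-\theta/2}$. By Markov's inequality this
has probability at most $M(2/e)^{\theta/2}\leq Me^{-\theta/6.7}$.
\end{proof}

We may assume $f\neq0$. Let $T=\supp f$ and define the real-linear functional
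\[
\sigma(h):=\sum_{k\in T}\Re\frac{\overline{f_k}\,h_k}{|f_k|}.
\]
In case of failure there is an $h\neq0$ that vanishes on $X$ and satisfies
$\|f-h\|_1\leq\|f\|_1$. For $k\in T$ we have
$|f_k-h_k|\geq|f_k|-\Re(\overline{f_k}h_k/|f_k|)$. Summing over $k$ gives the
usual cone condition
\begin{equation}\label{cone}
\|h_{T^c}\|_1\leq\sigma(h).
\end{equation}
Suppose that \eqref{good} holds as well. Since $h_T=-h_{T^c}$ at the sampling
points, we get $\|h_T\|_2^2\leq2\|h_{T^c}\|_1^2$, and so
$\|h\|_2^2\leq3\sigma(h)^2$. Thus $\sigma(h)>0$, and $h/\sigma(h)$ belongs to
the compact convex set
\[
\cC:=\{h\in\C^\Gamma:\ \sigma(h)=1,\ \|h_{T^c}\|_1\leq1,\ \|h\|_2^2\leq3\}.
\]
On this set $1=\sigma(h)\leq\sqrt M\|h_T\|_2$, so \eqref{cond_C} holds with
$R=3M$. Lemmas~\ref{lem_key} and \ref{lem_T} now give
\[
\Pf\leq3M\exp\Bigl(\frac{2L}\alpha-\frac{\theta}{\alpha+4.7}\Bigr)
+Me^{-\theta/6.7}.
\]
For $\alpha\geq2$ this implies \eqref{bound_exp}. \qed

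\subsection{Proof of Theorem \ref{thm_R}}\label{sec_compare}

What remains is to compare two explicit expressions. Let $\epsilon$ denote the
right hand side of \eqref{bound_R}. We may assume $\epsilon<1$. Its last term
is at least $\theta^{-n}$ by \eqref{pairs}, so $N>M$.

In two degenerate cases failure has probability zero. The first is $N\geq D$.
A non-zero polynomial vanishes only on a null set. Hence each new point almost
surely lowers the dimension of the space of polynomials vanishing at the
points so far, until this space is $\{0\}$.

The second is $M=1$, where $N\geq2$ and $f(x)=ce^{ik\cdot x}$. If $g$ is
feasible in \eqref{BP} and $\|g\|_1\leq|c|$, then
$c=\sum_lg_le^{i(l-k)\cdot x_j}$ for $j=1,2$, with equality in the triangle
inequality. This forces $e^{i(l-k)\cdot(x_1-x_2)}=1$ for all $l\in\supp g$.
Almost surely only $l=k$ has this property, and then $g=f$.

From now on let $2\leq M<N<D$. Define $u>0$ by
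\begin{equation}\label{def_u}
\epsilon=1.3\,De^{-u^2\theta/2}.
\end{equation}
Stirling's bounds $1\leq k!/(\sqrt{2\pi k}\,(k/e)^k)\leq e^{1/(12k)}$ give
\[
(2K-1)!!\geq\sqrt2\,e^{-1/12}(2K/e)^K\geq1.3\max_{s>0}s^Ke^{-s/2}.
\]
Taking $s=u^2\theta$ and using \eqref{pairs}, we find that
$DG_{2K}(\theta)\geq\epsilon u^{2K}$ for all $K\in\N$. Each term of
\eqref{bound_R} is at most $\epsilon$, so $\beta^{-2n}u^{2mK_m}\leq1$, that
is, $u^m\leq\beta^{n/K_m}$. Therefore
\begin{equation}\label{geom}
u+u^2+\dots+u^n\leq a<1 .
\end{equation}

\medskip\noindent\emph{Case 1: $u^2\leq2/6.7$.}
Then $1.3\,De^{-\theta/6.7}\leq\epsilon<1$, so $\theta>6.7\log D$. From
$D\geq4$ we get $\theta>9$. Hence $D>M\theta>18$, which in turn gives
$\theta>19$. Thus $M/D<1/\theta<1/19$. Since $3e^{-18/19}+1/19<1.3$, the first
inequality in \eqref{bound_two} yields
\[
\Pf\leq1.3\,De^{-\theta/6.7}\leq\epsilon .
\]

\medskip\noindent\emph{Case 2: $u^2>2/6.7$.}
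Then $u>0.546$ and $u+u^2+u^3>1$, so \eqref{geom} forces $n\leq2$. Because
$u>1/2$, we have $1-u-u^2\leq(1-u)^2$. For both values of $n$, \eqref{geom}
therefore gives $1-a\leq(1-u)^n$ and $1+a\geq3/2$. By \eqref{cond},
$\kappa\leq\frac23(1-u)^nM^{-3/2}$. Put
\[
t:=(1-u)^2\theta,\qquad \lambda:=\log(4M/\epsilon)>0 .
\]
From $\epsilon\geq M\kappa^{-2}G_{2n}(\theta)$, \eqref{pairs} and $M\geq2$ we
obtain
\[
t^n\geq\frac{9M^4}{4\epsilon}\,(2n-1)!!
\geq4.5\,(2n-1)!!\;e^\lambda
\geq4.5\,(2n-1)!!\,\Bigl(\frac{e\lambda}{n}\Bigr)^n .
\]
This reads $t\geq4.5\,e\lambda$ for $n=1$ and
$t\geq\frac12\sqrt{13.5}\,e\lambda$ for $n=2$. In either case
$t\geq4.7\lambda$. Moreover, $2L\leq2\log D\leq u^2\theta$ by \eqref{def_u}.
We choose $\alpha=4.7u/(1-u)\geq2$ and find
\[
\lambda+\frac{2L}{\alpha}
\leq\frac{(1-u)^2\theta}{4.7}+\frac{u(1-u)\theta}{4.7}
=\frac{\theta}{\alpha+4.7}.
\]
Now \eqref{bound_exp} and $L\geq0$ give
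$\Pf\leq4Me^{-\lambda}=\epsilon$. \qed

\subsection{Proof of Corollary \ref{cor}}

Replacing $M$ by $\min\{M,D\}$, we may assume $M\leq D$. The first assertion
is then \eqref{bound_two}. For $D\geq3$ we have $\log4\leq1.3\log D$, and the
second follows from $6.7\cdot2.3<16$. \qed

\medskip
The only cube $[-q,q]^d\cap\Z^d$ with $D<3$ has $D=1$, and there a single
sample determines $f$.

\subsection{Remarks}

\begin{itemize}
\item[(a)] \textbf{A proof without matrices.}
If a larger constant in Corollary~\ref{cor} is acceptable, then
Lemma~\ref{lem_T} can be dropped. Let $M\leq D$, and let $h\neq0$ satisfy
\eqref{cone}, so that $h_T\neq0$. Choose $k\in T$ and
$\omega\in\{\pm1,\pm i\}$ to maximize $\Re(\omega h_k)$, and rescale $h$ so
that the first of the conditions
\[
\sigma(h)+\Re(\omega h_k)=1,\qquad\|h_{T^c}\|_1\leq1,\qquad\|h\|_2^2\leq3M
\]
holds. Both summands in it are non-negative, so $\sigma(h)\leq1$ and
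$|h_l|^2\leq2$ for $l\in T$. This gives the other two conditions. For each of
the at most $4M$ pairs $(k,\omega)$ the three conditions define a compact
convex set on which $1\leq4M\|h_T\|_2^2$. We apply Lemma~\ref{lem_key} to each
set, with $4M$ in place of $M$, $R=12M^2$ and $\alpha=2$, and obtain
\[
\Pf\leq12e^3M^2D\,e^{-N/(27M)} .
\]
Thus Lemma~\ref{lem_key} alone proves that $N\geq CM\log(D/\epsilon)$ samples
suffice.

\item[(b)] \textbf{The leading constant.}
Let $M<D$, $0<\epsilon<1$ and $\lambda=\log(4M/\epsilon)$. Take
$\alpha=2+\gamma$ with $\gamma=\sqrt{13.4\log(D/M)/\lambda}$. By
\eqref{bound_exp}, $\Pf\leq\epsilon$ as soon as
\[
\frac NM\geq(\gamma+6.7)\Bigl(\lambda+\frac2\gamma\log\frac DM\Bigr)
=\Bigl(\sqrt{2\log(D/M)}+\sqrt{6.7\log(4M/\epsilon)}\Bigr)^2 .
\]
Hence $(2+o(1))M\log D$ samples suffice when $D\to\infty$ and
$\log(M/\epsilon)=o(\log D)$.

\item[(c)] \textbf{Other orthonormal systems.}
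The proofs of Theorem~\ref{thm_exp} and Corollary~\ref{cor} use the
exponentials only through \eqref{basic}. Both results therefore hold for
independent samples of any orthonormal system bounded by $1$ on a probability
space. This includes the discrete Fourier and Walsh systems. Continuity of the
sampling distribution entered only in the two degenerate cases of
Section~\ref{sec_compare}.
\end{itemize}

\end{document}
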